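\documentclass{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CB}{\operatorname{CB}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Red}{\operatorname{Red}}
\newcommand{\Blue}{\operatorname{Blue}}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}

\title{Topological versions of the Erd\H{o}s-Milner and Chang theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caicedo and Hilton showed that $R^{top}(\omega^{\omega^\alpha},k+1)\le\omega^{\omega^{\alpha\cdot k}}$ for countable nonzero $\alpha$ and finite $k$. We prove that $k+1$ may be replaced by $2^k$, and in general by nothing larger. This follows from a strong topological Erd\H{o}s-Milner theorem: if $\beta$ is a countable power of $\omega$ and $\omega^{\omega^\alpha}\to_{top}(\omega^\beta,k)^2$, then $\omega^{\omega^\alpha\cdot\beta}\to_{top}(\omega^\beta,2k)^2$. For other $\beta$ the same holds after multiplying the exponent by a finite factor, which cannot always be omitted.

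We also prove that $\omega^\omega\to_{top}(\omega^\omega,k)^2$ for all finite $k$, so there is a countable topological partition ordinal above $\omega$. These results settle two questions of Caicedo and Hilton.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two basic theorems on partitions of countable ordinals are the subject of this paper. Erd\H{o}s and Milner \cite{EM} proved that $\omega^{1+\alpha\cdot k}\to(\omega^{1+\alpha},2^k)^2$ for countable $\alpha$ and finite $k$. Chang \cite{Cha} proved that $\omega^\omega\to(\omega^\omega,3)^2$; Milner replaced $3$ by any finite number, and Larson \cite{Lar} found a short proof. We ask what becomes of these results when the homogeneous set must also carry the right topology.

\begin{definition}
A \emph{closed copy} of an ordinal $\tau$ is a set of ordinals of order type $\tau$ that is closed in its supremum. The relation $\theta\to_{cl}(\tau,k)^2$ holds if every red-blue coloring of $[\theta]^2$ admits a red-homogeneous closed copy of $\tau$ or a blue-homogeneous set with $k$ elements. Asking instead for a red-homogeneous subspace homeomorphic to $\tau$ gives $\theta\to_{top}(\tau,k)^2$, and asking only for order type $\tau$ gives the classical relation $\theta\to(\tau,k)^2$. The least $\theta$ satisfying the first two relations are denoted by $R^{cl}(\tau,k)$ and $R^{top}(\tau,k)$.
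\end{definition}

The closed and topological relations agree when $\tau$ is a power of $\omega$ \cite[Corollary 2.17]{Hil}, and we use this without further comment.

Following work of Baumgartner and Weiss \cite{Bau} on colorings of points, Caicedo and Hilton \cite{CH} began the study of these numbers. Their main theorem says that, for countable nonzero $\alpha,\beta$ and finite $k>1$,
\begin{equation}\label{eq:CH}
\omega^{\omega^\alpha}\to_{top}(\omega^\beta,k)^2\quad\text{implies}\quad\omega^{\omega^\alpha\cdot\beta}\to_{top}(\omega^\beta,k+1)^2.
\end{equation}
Hence $R^{top}(\omega^{\omega^\alpha},k+1)\le\omega^{\omega^{\alpha\cdot k}}$. They asked whether \eqref{eq:CH} holds with $2k$ in place of $k+1$ and $\omega^{1+\beta}$ in place of $\omega^\beta$, as in the classical setting \cite[Question 11.3]{CH}. They also asked whether some countable $\tau>\omega$ is a \emph{topological partition ordinal}, meaning that $\tau\to_{top}(\tau,3)^2$ \cite[Question 11.2]{CH}.

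Later work has concentrated on small ordinals and on lower bounds. Mermelstein \cite{Mer1,Mer2} proved that $R^{cl}(\omega\cdot2,3)=\omega^3\cdot2$ and $R^{cl}(\omega^2,3)=\omega^6$, and Kaya and Sa\u{g}lam \cite{KS} estimated $R^{cl}(\omega+n,3)$. Recently Duman, G\"on\"ul, Kaya, Saxena and Tamer \cite{DGKST} proved that $R^{cl}(\omega\cdot n+1,3)<\omega^5$, and that $\theta\not\to(\beta,3)^2$ implies $\omega^\theta\not\to_{cl}(\omega^\beta,3)^2$. This narrows down the possible topological partition ordinals, but they record that the existence question remains open. We know of no earlier improvement of \eqref{eq:CH}.

\subsection{Our results}

Put $N(n,k)=\binom{n+k-2}{n-1}$. The main result is Theorem \ref{thm:main}:

\begin{theorem*}
Let $\alpha,\beta$ be countable and nonzero, let $1<k<\omega$, and assume that $\omega^{\omega^\alpha}\to_{top}(\omega^\beta,k)^2$.
\begin{enumerate}
\item If $\beta$ is a power of $\omega$, then $\omega^{\omega^\alpha\cdot\beta}\to_{top}(\omega^\beta,2k)^2$.
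\item If $\beta\le\omega^\xi\cdot n$, with $\xi$ countable and $n$ finite, then $\omega^{\omega^{\alpha+\xi}\cdot N(n,2k)}\to_{top}(\omega^\beta,2k)^2$.
\end{enumerate}
\end{theorem*}

Consequently $R^{top}(\omega^{\omega^\alpha},2^k)\le\omega^{\omega^{\alpha\cdot k}}$.

Section \ref{sec:prelim} collects facts about Cantor-Bendixson derivatives. In Section \ref{sec:local} we show that blue edges between a point and the points converging to it can be removed with little or no loss of rank. This is the step that makes the doubling argument of Erd\H{o}s and Milner available, and we carry that argument out in Section \ref{sec:main}.

In Section \ref{sec:chang} we use a different method to prove Theorem \ref{thm:chang} and Corollary \ref{cor:finite}:

\begin{theorem*}
For every positive integer $k$ we have $\omega^\omega\to_{cl}(\omega^\omega,k)^2$, and $R^{cl}(\tau,k)<\omega^\omega$ for all $\tau<\omega^\omega$.
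\end{theorem*}

This answers Question 11.2 of \cite{CH} affirmatively. The bound obtained there for $R^{cl}(\omega^\omega,k+1)$ was $\omega^{\omega^k}$.

Section \ref{sec:lower} shows that $2^k$ cannot be increased in the bound above, and proves Proposition \ref{prop:exact} and Theorem \ref{thm:counter}:

\begin{theorem*}
Let $\mu=\omega^{\omega^4}$. Then $R^{top}(\omega^\mu,k)$ equals $\omega^{\mu^2}$ for $k=3,4$, and equals $\omega^{\mu^3}$ for $k=6,7,8$. Moreover, $\omega^{\mu^2\cdot2}\not\to_{cl}(\omega^\mu+1,4)^2$.
\end{theorem*}

The last relation shows that part (1) of the main theorem is false for $\beta=\mu+1$. Thus the implication in Question 11.3 of \cite{CH} holds when $\beta$ is a power of $\omega$ (by Theorem \ref{thm:main}) or finite (by Theorem \ref{thm:chang}), but fails in general. Section \ref{sec:questions} lists some problems that remain.

\section{Preliminaries}\label{sec:prelim}

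All ordinals are countable, arithmetic is ordinal arithmetic, and $1$ counts as a power of $\omega$. Given a coloring $c$, we declare $c(x,y)$ to be red whenever $x=y$ or the pair lies outside the domain of $c$. We write $\Red(x)$ and $\Blue(x)$ for the sets of $y\ne x$ joined to $x$ in red and in blue. A \emph{red set} is a red-homogeneous set, and a \emph{blue $k$-set} is a blue-homogeneous set of size $k$.

Sets of ordinals have the subspace topology, and $Y^{(\eta)}\subseteq Y$ is the $\eta$-th Cantor-Bendixson derivative of $Y$. The \emph{rank} $\CB(x)$ is the last exponent in the Cantor normal form of $x$, with $\CB(0)=0$. A \emph{ladder} for $\theta>0$ is a nondecreasing sequence $(\theta_m)_{m\ge1}$ with $\sup_m(\theta_m+1)=\theta$.

\begin{definition}
For $\theta,z>0$, a set $Y$ is \emph{$\theta$-large at $z$} if $Y^{(\eta)}\cap(u,z)\neq\emptyset$ for all $\eta<\theta$ and $u<z$. The set of such $z$, which need not lie in $Y$, is denoted by $\Lambda_\theta(Y)$.
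\end{definition}

The set $\Lambda_\theta(Y)$ is closed, increases with $Y$ and decreases with $\theta$. For any $u<z$, whether it contains $z$ depends only on $Y\cap(u,z)$. Directly from the definitions,
\begin{equation}\label{eq:sum}
Y^{(\theta)}=Y\cap\Lambda_\theta(Y)\qquad\text{and}\qquad\Lambda_{\theta+\theta'}(Y)=\Lambda_{\theta'}(Y^{(\theta)}).
\end{equation}

We need the pigeonhole principle of Baumgartner and Weiss \cite[Corollary 2.4]{Bau}: if $\gamma$ is a power of $\omega$, then every partition of $\omega^\gamma$ into finitely many pieces has a piece containing a closed copy of $\omega^\gamma$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item $Y$ is $\theta$-large at $z$ if and only if it contains a closed copy of $\omega^\theta$ with supremum $z$.
\item If $\gamma$ is a power of $\omega$, then $\Lambda_\gamma(A\cup B)=\Lambda_\gamma(A)\cup\Lambda_\gamma(B)$.
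\item If $A$ and $B$ are closed in $A\cup B$, then $(A\cup B)^{(\eta)}=A^{(\eta)}\cup B^{(\eta)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The derivatives of $\omega^\theta$ of order less than $\theta$ are cofinal, which gives one direction. For the other, use induction on $\theta$. Take a ladder $(\theta_m)$ and $z_0<z_1<\cdots$ converging to $z$, with $z_m\in Y^{(\theta_m)}$ for $m\ge1$. In $Y\cap(z_{m-1},z_m]$ choose a closed copy of $\omega^{\theta_m}+1$ with maximum $z_m$, or just $\{z_m\}$ if $\theta_m=0$. The union of these sets is as required.

(2) Combine (1) with the Baumgartner-Weiss theorem, noting that a subset of $\omega^\gamma$ of full order type is cofinal.

(3) This is clear for $\eta=1$. It follows in general by induction, since the derivatives of $A$ and of $B$ form decreasing sequences of closed sets.
\end{proof}

\section{Locally red sets}\label{sec:local}

Call a set $W$ \emph{locally red} if every $w\in W$ has a neighborhood in which all other points of $W$ belong to $\Red(w)$. Subsets of locally red sets are locally red. The goal of this section is the following theorem, whose case $n=1$ involves no loss of rank at all.

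\begin{theorem}\label{thm:local}
Let $\gamma$ be a power of $\omega$ and let $n,k$ be positive integers. If $Y$ contains no blue $k$-set and is $\gamma\cdot N(n,k)$-large at $z$, then some locally red subset of $Y$ is $\gamma\cdot n$-large at $z$.
\end{theorem}

There are two related earlier results. Causey and Doebele \cite{CD} stabilize colorings of comparable pairs in well-founded trees, and Mermelstein's canonical colorings \cite{Mer1} do so for the tree structure of ordinals below $\omega^\omega$. Our proof does not rely on either.

\begin{lemma}\label{lem:stack}
Let $\theta,z>0$. Suppose that for all $\eta<\theta$ and $u<z$, the set $Y\cap(u,z)$ has a locally red subset with nonempty $\eta$-th derivative. Then some locally red subset of $Y$ is $\theta$-large at $z$.
\end{lemma}

\begin{proof}
Take a ladder $(\theta_m)$. Recursively choose $u_1<z_1<u_2<z_2<\cdots$ converging to $z$, and locally red sets $W_m\subseteq Y\cap(u_m,z_m]$ with $z_m\in W_m^{(\theta_m)}$. The intervals are open and disjoint, so $\bigcup_mW_m$ is as required.
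\end{proof}

For a fixed power $\gamma$ of $\omega$, the operator $\Lambda_{\gamma\cdot N}$ does not preserve finite unions when $N>1$. We therefore split it into $N$ layers. Let $\Lambda()$ consist of all ordinals, and put
\[\Lambda(Y_1,\dots,Y_j)=\Lambda_\gamma\bigl(Y_j\cap\Lambda(Y_1,\dots,Y_{j-1})\bigr).\]
For $\vec Y=(Y_1,\dots,Y_N)$, the set $\Lambda(\vec Y)$ is closed and increases with each entry. Whether it contains $z$ depends only on the sets $Y_j\cap(u,z)$, for any $u<z$. By Lemma \ref{lem:basic}(2), $\Lambda$ preserves finite unions in each entry separately.

By \eqref{eq:sum}, $\Lambda(Y,\dots,Y)=\Lambda_{\gamma\cdot N}(Y)$. Also $\Lambda(Y_1,\dots,Y_j)\subseteq\Lambda(Y_1,\dots,Y_{j-1})$ because the latter is closed, so deleting any entry can only enlarge $\Lambda(\vec Y)$. It follows that
\begin{equation}\label{eq:layers}
\Lambda(\vec Y)\subseteq\Lambda_{\gamma\cdot|J|}\Bigl(\bigcup_{j\in J}Y_j\Bigr)\qquad\text{for nonempty }J\subseteq\{1,\dots,N\}.
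\end{equation}

\begin{lemma}\label{lem:layers}
Suppose that $T\subseteq\Lambda(\vec Y)$, $z\in T^{(\delta)}$ and $u<z$. Then there are $S\subseteq T\cap(u,z]$ and $Z_j\subseteq Y_j\cap(u,z)$, for $1\le j\le N$, such that
\begin{enumerate}
\item $z\in S^{(\delta)}$ and $S\subseteq\Lambda(\vec Z)$, and
\item for every $w\in S$ there is $v<w$ such that $c(w,\cdot)$ is constant on each set $Z_j\cap(v,w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\delta$. For $p\in\{\text{red},\text{blue}\}^N$ let
\[Y^p_j=\{y\in Y_j\cap(u,z)\mid c(y,z)=p_j\},\qquad T_p=T\cap(u,z]\cap\Lambda(\vec Y^p).\]
The finitely many sets $T_p$ cover $T\cap(u,z]$ and are closed in it. By Lemma \ref{lem:basic}(3) there is $p$ with $z\in T_p^{(\delta)}$. If $\delta=0$, take $S=\{z\}$ and $\vec Z=\vec Y^p$.

Otherwise, take a ladder $(\delta_m)$ and $u=z_0<z_1<\cdots$ converging to $z$, with $z_m\in T_p^{(\delta_m)}$ for $m\geq1$. The inductive hypothesis, applied to $T_p$, $\vec Y^p$ and the interval $(z_{m-1},z_m]$, gives $S_m$ and $\vec Z_m$. Put $S=\{z\}\cup\bigcup_mS_m$ and $Z_j=\bigcup_mZ_{m,j}$.

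Then $z\in S^{(\delta)}$. The closed set $\Lambda(\vec Z)$ contains every $S_m$, and hence $z$. Condition (2) holds at $z$ because $Z_j\subseteq Y_j^p$. It holds at points of $S_m$ because $Z_j$ and $Z_{m,j}$ agree on $(z_{m-1},z_m]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We use induction on $\gamma$ and, for fixed $\gamma$, on $n+k$. The case $k=1$ is vacuous.

Suppose that $n=1$, so $N(n,k)=1$. If $\gamma=1$, apply Lemma \ref{lem:stack} to singletons. If $\gamma>1$ and $\eta<\gamma$, choose a power $\gamma'<\gamma$ of $\omega$ and a finite $n'$ with $\eta<\gamma'\cdot n'$. Since $\gamma'\cdot N(n',k)<\gamma$, the inductive hypothesis gives a locally red subset of $Y$ that is $\gamma'\cdot n'$-large at $z$. So Lemma \ref{lem:stack} applies again.

Now let $n,k\ge2$. Every set $Y\cap(u,z)$ satisfies the same hypotheses as $Y$. By Lemma \ref{lem:stack}, it is therefore enough to find a locally red subset of $Y$ that is $\gamma\cdot n$-large at some point.

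Put $a=N(n-1,k)$, $b=N(n,k-1)$ and $N=a+b-1$, so that $N(n,k)=N+1$. Let $T=Y^{(\gamma\cdot N)}\cup\{z\}$. By \eqref{eq:sum}, $z\in T^{(\gamma)}$ and $T\subseteq\Lambda(Y,\dots,Y)$, with $N$ entries. Lemma \ref{lem:layers}, with $\delta=\gamma$, gives $S$ and $\vec Z$.

To each $w\in S$ assign the sequence of $N$ colors provided by condition (2). By Lemma \ref{lem:basic}(2), the points of $S\cap z$ with some fixed sequence $p$ form a set that is $\gamma$-large at $z$. By the case $n=1$, this set contains a locally red closed copy $X\subseteq Y$ of $\omega^\gamma$.

Suppose that at least $b$ entries of $p$ are blue, and take any $w\in X$. By \eqref{eq:layers}, $Y\cap\Blue(w)$ is $\gamma\cdot b$-large at $w$. It contains no blue $(k-1)$-set, so by induction it has a locally red subset that is $\gamma\cdot n$-large at $w$.

Otherwise at least $a$ entries of $p$ are red. Let $Z$ be the union of the corresponding sets $Z_j$. By \eqref{eq:layers}, $Z$ is $\gamma\cdot a$-large at every point of $X$. For each $w\in X$ with an immediate predecessor $w^-$ in $X$, the inductive hypothesis gives a locally red $W_w\subseteq Z\cap(w^-,w)$ that is $\gamma\cdot(n-1)$-large at $w$. Let $W=X\cup\bigcup_wW_w$.

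Near a point of $W_w$, the set $W$ coincides with $W_w$. Near a point $x\in X$, all points of $X$ and all smaller points of $Z$ are joined to $x$ in red. So $W$ is locally red. Finally, the closed set $\Lambda_{\gamma\cdot(n-1)}(W)$ contains all successor points of $X$, and hence all of $X\setminus\{\min X\}$. By \eqref{eq:sum}, $W$ is $\gamma\cdot n$-large at $\sup X$.
\end{proof}

\section{The strong topological Erd\H{o}s-Milner theorem}\label{sec:main}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\alpha,\beta$ be countable and nonzero, let $1<k<\omega$, and assume that $\omega^{\omega^\alpha}\to_{top}(\omega^\beta,k)^2$.
\begin{enumerate}
\item If $\beta$ is a power of $\omega$, then $\omega^{\omega^\alpha\cdot\beta}\to_{top}(\omega^\beta,2k)^2$.
\item If $\beta\le\omega^\xi\cdot n$, with $\xi$ countable and $n$ finite, then $\omega^{\omega^{\alpha+\xi}\cdot N(n,2k)}\to_{top}(\omega^\beta,2k)^2$.
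\end{enumerate}
\end{theorem}

As in \cite{CH}, the red set is built one point at a time. The doubling comes, as in \cite{EM}, from joining two blue $k$-sets. The new difficulty is that every chosen point must remain a limit of suitable candidates. We express this requirement through finitely many ultrafilters for each point.

Fix $\gamma=\omega^\alpha$. All ultrafilters in this section are on the ordinal being colored. Call an ultrafilter \emph{rich} if each of its members contains a closed copy of $\omega^\gamma$. Rich ultrafilters are nonprincipal.

\begin{lemma}\label{lem:rich}
Suppose that $\delta>0$ and $Y$ is $\gamma\cdot\delta$-large at $z$. Then there are finitely many rich ultrafilters, each containing $Y$, such that any set belonging to all of them is $\gamma\cdot\delta$-large at $z$.
\end{lemma}

\begin{proof}
The ordinal $\gamma\cdot\delta$ is a sum $\gamma_1+\dots+\gamma_r$ of powers of $\omega$, each at least $\gamma$. We show by induction on $r$ that $r$ ultrafilters suffice for any such sum.

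Let $\theta=\gamma_1+\dots+\gamma_{r-1}$ and $T=Y^{(\theta)}$, so $T$ is $\gamma_r$-large at $z$. By Lemma \ref{lem:basic}(2), the sets that are not $\gamma_r$-large at $z$ form an ideal. Choose an ultrafilter $\V_r$ that contains $T$ and is disjoint from this ideal. It is rich by Lemma \ref{lem:basic}(1). If $r=1$, we are done.

If $r>1$, then $Y$ is $\theta$-large at each $w\in T$, and the inductive hypothesis gives ultrafilters $\V_{1,w},\dots,\V_{r-1,w}$. For $j<r$ put
\[\V_j=\bigl\{Z\bigm|\{w\in T\mid Z\in\V_{j,w}\}\in\V_r\bigr\}.\]
This is a rich ultrafilter containing $Y$. Suppose that $Z$ belongs to all of $\V_1,\dots,\V_r$. Then $\V_r$-almost every $w$ lies in $Z$ and satisfies $Z\in\V_{j,w}$ for all $j<r$. Such $w$ lie in $Z^{(\theta)}$. So $Z^{(\theta)}$ is $\gamma_r$-large at $z$, and \eqref{eq:sum} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
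Since $N(1,2k)=1$, part (1) is a case of part (2). Let $z_0=\omega^{\omega^{\alpha+\xi}\cdot N(n,2k)}$. Suppose that a coloring of $[z_0]^2$ has no blue $2k$-set and no red closed copy of $\omega^\beta$. By hypothesis, every closed copy of $\omega^\gamma$ in $z_0$ then contains a blue $k$-set.

We first observe that for any rich ultrafilter $\V$, the set
\[B_\V=\{x<z_0\mid\Blue(x)\in\V\}\]
contains no closed copy of $\omega^\gamma$. Otherwise it contains a blue $k$-set $K$. Then $\bigcap_{x\in K}\Blue(x)$ belongs to $\V$, so it contains a blue $k$-set $K'$, and $K\cup K'$ is a blue $2k$-set.

Theorem \ref{thm:local}, applied to the power $\omega^{\alpha+\xi}$, gives a locally red $W\subseteq z_0$ that is $\omega^{\alpha+\xi}\cdot n$-large at $z_0$. In particular, $W$ is $\gamma\cdot\beta$-large at $z_0$.

We construct points $z_1,z_2,\ldots\in W$, ordinals $\delta_0=\beta,\delta_1,\delta_2,\dots$ and finite sets $\F_0,\F_1,\dots$ of rich ultrafilters. Writing $Y_m=W\cap\Red(z_1)\cap\dots\cap\Red(z_m)$, with $Y_0=W$, we require the following.
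\begin{enumerate}[(a)]
\item $z_{m+1}\in Y_m$.
\item $Y_m$ belongs to every ultrafilter in $\F_0\cup\dots\cup\F_m$.
\item If $\delta_i>0$, then $\F_i\ne\emptyset$ and every set in $\bigcap\F_i$ is $\gamma\cdot\delta_i$-large at $z_i$.
\end{enumerate}
Lemma \ref{lem:rich} provides $\F_0$.

A \emph{task} is a triple $(i,\eta,u)$ with $\eta<\delta_i$ and $u<z_i$. Each index gives rise to countably many tasks, so we can arrange to treat every task at some stage $m\ge i$.

Suppose that $(i,\eta,u)$ is treated at stage $m$. By (b), (c) and \eqref{eq:sum}, the set $Y_m^{(\gamma\cdot\eta)}\cap(u,z_i)$ is $\gamma$-large at $z_i$. By Lemma \ref{lem:basic} and the observation above, it is not covered by the finitely many sets $B_\V$ with $\V\in\F_0\cup\dots\cup\F_m$. Choose $z_{m+1}$ in it and outside all these sets, and put $\delta_{m+1}=\eta$. Then $Y_{m+1}$ belongs to all the ultrafilters chosen so far.

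If $\eta=0$, let $\F_{m+1}=\emptyset$. If $\eta>0$, then $Y_m$ is $\gamma\cdot\eta$-large at $z_{m+1}$. Since $W$ is locally red, $Y_{m+1}$ agrees with $Y_m$ on some interval $(v,z_{m+1})$, so it too is $\gamma\cdot\eta$-large at $z_{m+1}$. Apply Lemma \ref{lem:rich} to $Y_{m+1}$ to obtain $\F_{m+1}$. This completes the construction.

The set $H=\{z_i\mid i\ge1\}$ is red by (a). Since every task is treated, induction on $\delta_i$ shows that $z_i\in H^{(\delta_i)}$ for $i\ge1$, and then that $H$ is $\beta$-large at $z_0$. By Lemma \ref{lem:basic}(1), $H$ contains a closed copy of $\omega^\beta$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:main}
If $\alpha$ is countable and nonzero and $k$ is a positive integer, then
\[R^{top}(\omega^{\omega^\alpha},2^k)=R^{cl}(\omega^{\omega^\alpha},2^k)\le\omega^{\omega^{\alpha\cdot k}}.\]
\end{corollary}

\begin{proof}
This is trivial for $k=1$. To pass from $k$ to $k+1$, apply Theorem \ref{thm:main}(1) with $\alpha\cdot k$, $\omega^\alpha$ and $2^k$ in the roles of $\alpha$, $\beta$ and $k$.
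\end{proof}

\section{The ordinal $\omega^\omega$}\label{sec:chang}

For $\alpha=1$ the bound of Corollary \ref{cor:main} can be replaced by an exact value that is independent of $k$.

\begin{theorem}\label{thm:chang}
For every positive integer $k$, $\omega^\omega\to_{cl}(\omega^\omega,k)^2$.
\end{theorem}

The red set will be a union of trees of unbounded finite heights. We first show that two points reached by sufficiently generic descents are joined in red, both when they lie in one tree (Lemma \ref{lem:inner}) and when they lie in different trees (Lemma \ref{lem:outer}). This division, and the interleaving in the second lemma, follow Larson's proof \cite{Lar} of the classical theorem. She handles a single tree with the Erd\H{o}s-Milner theorem. That theorem does not control limit points, and Lemma \ref{lem:inner} takes its place. Ultrafilters were already used for $\omega^2$ in \cite[Section 7]{CH}.

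Write $\Omega=\omega^\omega$. Fix $k\ge2$, a coloring $c$ of $[\Omega]^2$ with no blue $k$-set, and a nonprincipal ultrafilter $\U$ on $\omega$. The \emph{limit} of a two-valued function along an ultrafilter is the value it takes almost everywhere.

Let $\U^n$ be the ultrafilter on $[\omega]^n$ obtained by choosing the elements in increasing order along $\U$, with the limit over the least element outermost. Keeping only the elements in $p$ specified positions maps $\U^n$ to $\U^p$. Hence:
\begin{itemize}
\item[$(*)$] if almost every $p$-set has some property, then for almost every $n$-set, all of its $p$-subsets have that property.
\end{itemize}

If $x<\Omega$ has rank $r>0$, write $x=\zeta+\omega^r$ with $\zeta$ a multiple of $\omega^r$, and put $x[m]=\zeta+\omega^{r-1}\cdot(m+1)$. Put $\Omega[m]=\omega^m$. For $x\le\Omega$ and finite $l\le\CB(x)$, define an ultrafilter $\U_{x,l}$ by recursion on $\CB(x)$. It is principal at $x$ if $l=\CB(x)$, and otherwise
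\[A\in\U_{x,l}\iff\{m\mid l\le\CB(x[m])\text{ and }A\in\U_{x[m],l}\}\in\U.\]
By induction, $\U_{x,l}$ concentrates on points of rank $l$, and if $l<\CB(x)$ it contains every interval $(u,x)$. We write $\lim_{y\to(x,l)}$ for the limit along $\U_{x,l}$. For finite $l<l'\le\CB(x)$ we have
\begin{equation}\label{eq:merge}
\lim_{y\to(x,l')}\ \lim_{z\to(y,l)}f(z)=\lim_{z\to(x,l)}f(z).
\end{equation}
This is trivial if $l'=\CB(x)$. Otherwise it follows by induction, since each side is the $\U$-limit of the corresponding expression for $x[m]$.

It is convenient to describe iterated limits by \emph{programs}. A program is a finite list of instructions of two kinds. One kind chooses a set in $[\omega]^p$ along $\U^p$. The other, a \emph{move from $x$ to level $l$}, chooses a point along $\U_{x,l}$. Here $x$ is $\Omega$ or a point chosen earlier, and $l<\CB(x)$ is a constant or a specified element of a set chosen earlier. The \emph{value} of a two-valued function of the chosen objects is its iterated limit, with the first instruction outermost. Three rules apply.
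\begin{enumerate}[(P1)]
\item A chosen point, set, or element of a set may be omitted if neither the function nor a later instruction uses it.
\item Two consecutive moves, from $x$ to a point $y$ and from $y$ to level $l$, may be merged into one move from $x$ to level $l$ if $y$ has no other use. This is \eqref{eq:merge}.
\item If finitely many functions have value blue, then some run of the program makes all of them blue. This holds because the iterated limit is the limit along a single ultrafilter on the set of runs.
\end{enumerate}

Call a pair $(a,b)$ of finite subsets of $\omega$ \emph{admissible} if $|b|\le|a|\le|b|+1$. Suppose that $(a,b)$ is admissible, $a\subseteq\CB(x)$ and $b\subseteq\CB(y)$. Let two walkers start at $x$ and $y$ and move alternately, beginning with the one at $x$. They visit the levels in $a$ and in $b$, respectively, in decreasing order. Let $c[x,a\mid y,b]$ be the value of the color joining their final positions.

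Formally, $c[x,\emptyset\mid y,\emptyset]=c(x,y)$, and for $l<\CB(x)$ and $a\subseteq l$,
\begin{equation}\label{eq:walk1}
c[x,a\cup\{l\}\mid y,b]=\lim_{x'\to(x,l)}c[y,b\mid x',a].
\end{equation}
If moreover $a\ne\emptyset$, then \eqref{eq:merge} gives
\begin{equation}\label{eq:walk2}
c[x,a\mid y,b]=\lim_{x'\to(x,l)}c[x',a\mid y,b].
\end{equation}
This notation is used only for admissible pairs.

\begin{lemma}\label{lem:inner}
For every $n$, almost every $L\in[\omega]^n$ has the following property. For all $r\in L$ and all admissible $a,b\subseteq L\cap r$, the color
\[D(r,a,b)=\lim_{x\to(\Omega,r)}c[x,a\mid x,b]\]
is red.
\end{lemma}

\begin{proof}
The \emph{shape} of $(r,a,b)$ records which positions of the set $\{r\}\cup a\cup b$ are occupied by $a$ and which by $b$. Suppose that the lemma fails. There are finitely many shapes of each size, so by $(*)$ some shape, of size $m+1$ say, makes $D$ blue on almost every $(m+1)$-set. Since $c(x,x)$ is red, $m\ge1$.

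Using $(*)$ again, choose $(k-1)m+1$ levels such that this shape makes $D$ blue on each of their $(m+1)$-subsets. Divide them into blocks $B_1>\dots>B_{k-1}>\{l^*\}$ with $|B_i|=m$.

The program computing $D$ moves to the highest level of the shape and starts both walkers there. The lowest level is reached by the last move of one or both walkers. Choose a walker that reaches it and call it the \emph{stem}. Call the other walker the \emph{branch}.

We define programs $P_k,\dots,P_1$, where $P_i$ can be started at any point whose rank exceeds all the levels it uses. The program $P_k$ makes one move, to level $l^*$, and calls the resulting point $s_k$. For $i<k$, the program $P_i$ moves to level $\max B_i$, reaching a point $v_i$. It then performs the two walks from $v_i$ according to our shape on $B_i\cup\{l^*\}$, with one change: the last move of the stem is replaced by the whole of $P_{i+1}$, started at the current position of the stem. Let $s_i$ be the final position of the branch, which is $v_i$ if the branch makes no moves.

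Start $P_1$ at $\Omega$, fix $i<j$, and consider the value of $c(s_i,s_j)$. By (P1) we may keep only the moves leading to $s_i$ or to $s_j$. The moves from $\Omega$ to $v_i$ are then consecutive, and so are the surviving moves of $P_{i+1}$. By (P2), each of these two groups merges into a single move.

What remains is the program for our shape on $B_i\cup\{l\}$, where $l$ is the level of $s_j$. Indeed, if both walkers reach the lowest level of the shape, then $l=l^*$. If only the stem does, then that level occurs only in the replaced move, and $l<\min B_i$. In both cases the value is blue.

By (P3), some run makes every $c(s_i,s_j)$ blue. The points $s_1,\dots,s_k$ are then distinct and form a blue $k$-set, a contradiction.
\end{proof}

For $x<\Omega$, $a\subseteq\CB(x)$ and $q\ge1$ with $|a|\le q\le|a|+1$, let $e_q(x,a)$ be the limit of $c[\Omega,b\mid x,a]$ over $b\in[\omega]^q$ along $\U^q$. It describes the color between a descent from $x$ and a descent in a tree that has not yet been started.

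\begin{lemma}\label{lem:outer}
Let $q\ge1$ and $p\in\{q,q+1\}$. For almost every $a\in[\omega]^p$, writing $r=\max a$, the color $\lim_{x\to(\Omega,r)}e_q(x,a\cap r)$ is red.
\end{lemma}

\begin{proof}
Let $E$ be the limit of this color over $a$. It is the value of the following program. A first walker chooses $p$ levels and moves from $\Omega$ to the highest of them. A second walker then chooses $q$ levels and moves from $\Omega$ to the highest of them. After that the two move alternately through their remaining levels.

Suppose that $E$ is blue, and consider a program with $k$ walkers. In round $1$, each of the walkers $1,\dots,k$ in turn chooses $p$ levels and moves from $\Omega$ to the highest of them. In each of rounds $2,\dots,q$, the walkers move to their next levels in the order $1,\dots,k$. If $p=q+1$, they make their last moves in an additional round, in the order $k,\dots,1$.

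Fix $i<j$ and delete all other walkers by (P1). If $p=q$, the program for $E$ remains. If $p=q+1$, the last two moves of walker $j$ are consecutive. Merging them by (P2), and omitting the unused level by (P1), again leaves the program for $E$. By (P3), the final positions in some run form a blue $k$-set, a contradiction.
\end{proof}

We now turn these statements about limits into an actual red set. A \emph{node} is a pair $(x,L)$ with $x<\Omega$ and $L\subseteq\CB(x)$. For $l\in L$, the phrase \emph{almost every $l$-successor of $(x,L)$} refers to the nodes $(x',L\cap l)$ for $\U_{x,l}$-almost every $x'$. We use the same phrase when $x=\Omega$ and $L$ is finite.

\begin{definition}
Nodes $(x,L)$ and $(y,M)$ are \emph{compatible} if all the colors $c[x,a\mid y,b]$ and $c[y,b\mid x,a]$ with $a\subseteq L$ and $b\subseteq M$ are red, whenever they are defined. A node $(x,L)$ is \emph{sound} if it is compatible with itself and all the colors $e_q(x,a)$ with $a\subseteq L$ are red. It is \emph{good} if it is sound and, for each $l\in L$, almost every $l$-successor of it is sound.
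\end{definition}

Compatibility and soundness each involve only finitely many colors.

\begin{lemma}\label{lem:step}
Let $x\le\Omega$, let $L\subseteq\CB(x)$ be finite, and let $l\in L$.
\begin{enumerate}
\item Suppose that for every $l'\in L$, almost every $l'$-successor of $(x,L)$ is sound. Then almost every $l$-successor of $(x,L)$ is good.
\item Let $(y,M)$ be a node. Suppose that $c[x,a\mid y,b]$ is red for all admissible $(a,b)$ with $\emptyset\ne a\subseteq L$ and $b\subseteq M$. Then almost every $l$-successor of $(x,L)$ is compatible with $(y,M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $l'\in L\cap l$ and apply \eqref{eq:merge} to the property ``$(z,L\cap l')$ is sound''. It shows that, for almost every $l$-successor of $(x,L)$, almost every $l'$-successor of that node is sound. There are only finitely many $l'$.

For (2), let $a\subseteq L\cap l$ and $b\subseteq M$. By \eqref{eq:walk1}, $c[y,b\mid x',a]$ is red for almost every $x'$. By \eqref{eq:walk2}, so is $c[x',a\mid y,b]$ if $a\ne\emptyset$. If $a=\emptyset$, the latter color is defined only for $b=\emptyset$, and then it equals the former.
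\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chang}]
We build a sequence of pairwise compatible good nodes. Any finite such sequence can be extended in the following two ways.

First, given $n<\omega$ and $u<\Omega$, we can add a node $(x,L')$ with $|L'|=n$ and $x>u$. By Lemmas \ref{lem:inner} and \ref{lem:outer} and $(*)$, almost every $L\in[\omega]^{n+1}$ satisfies the hypothesis of Lemma \ref{lem:step}(1) at $\Omega$. Every node $(y,M)$ already chosen is sound, so its colors $e_q(y,b)$ are red. Hence, by $(*)$, almost every $L$ also satisfies the hypothesis of Lemma \ref{lem:step}(2) at $\Omega$ for each of these nodes. Fix such an $L$. Almost every $(\max L)$-successor of $(\Omega,L)$ is then as required.

Second, given a chosen node $(x,L)$ with $L\ne\emptyset$ and $u<x$, we can add a node $(x',L')$ with $|L'|=|L|-1$ and $u<x'<x$. Indeed, $(x,L)$ is good and is compatible with every chosen node, including itself. By Lemma \ref{lem:step}, almost every $(\max L)$-successor of it is as required.

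Carry out all of these countably many extensions in $\omega$ steps, and let $H$ be the set of first coordinates of the chosen nodes. Compatibility, with $a=b=\emptyset$, shows that $H$ is red. By the extensions of the second kind and induction on $|L|$, each chosen node $(x,L)$ satisfies $x\in H^{(|L|)}$. By those of the first kind, $H$ is $\omega$-large at $\Omega$. So $H$ contains a closed copy of $\omega^\omega$.
\end{proof}

\begin{corollary}\label{cor:finite}
If $\tau<\omega^\omega$ and $k$ is a positive integer, then $R^{cl}(\tau,k)<\omega^\omega$.
\end{corollary}

\begin{proof}
We may assume that $k\ge2$ and $\tau=\omega^n+1$ with $n\ge1$. If the conclusion fails, each interval $(\omega^m,\omega^{m+1}]$ has a coloring with no blue $k$-set and no red closed copy of $\tau$. Combine these colorings, making all other pairs red. There is still no blue $k$-set, so Theorem \ref{thm:chang} gives a red closed copy of $\tau$. A final segment of it lies in one of the intervals and is again a closed copy of $\tau$, a contradiction.
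\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we show that the results of Section \ref{sec:main} are sharp in several respects. We use two classical negative relations.

\begin{theorem}[Nosal \cite{Nos}]\label{thm:nosal}
If $5\le m<p<\omega$, then $\omega^p\not\to\bigl(\omega^m,2^{\lfloor(p-1)/(m-1)\rfloor}+1\bigr)^2$.
\end{theorem}

\begin{theorem}[Schipperus {\cite[Theorem 29(3)]{Sch}}]\label{thm:schipperus}
$\omega^{\omega^4}\not\to(\omega^{\omega^4},3)^2$.
\end{theorem}

To transfer these to the closed setting we color pairs according to their ranks, as in \cite{DGKST}. We need to strengthen the lemma on ranks used there, by realizing the ranks at points that are far apart.

Given a countable ordinal $\Theta$, fix an injection $e:\Theta\to\omega$. For $x\in\Theta$, let $I(x)$ be the largest interval with maximum $x$ on which $e\ge e(x)$. It is a neighborhood of $x$, and each point belongs to $I(x)$ for only finitely many $x$. Call $x$ and $y$ \emph{separated} if $I(x)\cap I(y)=\emptyset$.

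\begin{lemma}\label{lem:separated}
If $Y\subseteq\Theta$ is $\beta$-large at $z$, then $Y$ contains a set $A$ of pairwise separated points, all of rank less than $\CB(z)$, such that $\otp(\CB[A])\ge\beta$.
\end{lemma}

\begin{proof}
We use induction on $\beta$. Passing to some $Y\cap(u,z)$, we may assume that all points of $Y$ are less than $z$ and have rank less than $\CB(z)$. Take a ladder $(\beta_m)$, constant if $\beta$ is a successor. Choose $u_1<z_1<u_2<z_2<\dots<z$ such that $z_m\in Y^{(\beta_m)}$ and $z_m\notin I(y)$ for all $y\in(u_{m+1},z)$. Points from different intervals $(u_m,z_m]$ are then separated.

Let $A_m\subseteq Y\cap(u_m,z_m)$ be given by the inductive hypothesis for $\beta_m$ and $z_m$, with $A_m=\emptyset$ if $\beta_m=0$. If $\beta$ is a limit, take $A=\bigcup_mA_m$. If $\beta$ is a successor, choose distinct $i,j$ with $\CB(z_i)\le\CB(z_j)$, and take $A=A_i\cup\{z_j\}$.
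\end{proof}

In particular, the ranks in a closed copy of $\omega^\beta$ form a set of order type at least $\beta$. Pulling a coloring of $[\theta]^2$ back along $\CB$, with pairs of equal rank colored red, we find that
\begin{equation}\label{eq:transfer}
\theta\not\to(\beta,k)^2\quad\text{implies}\quad\omega^\theta\not\to_{cl}(\omega^\beta,k)^2.
\end{equation}
For $k=3$ this is \cite[Theorem 2]{DGKST}.

Now let $k\ge2$ and $\max(k,4)<m<\omega$. Then $\lfloor(mk-1)/(m-1)\rfloor=k$, so Theorem \ref{thm:nosal} and \eqref{eq:transfer} give
\[\omega^{\omega^{m\cdot k}}\not\to_{top}(\omega^{\omega^m},2^k+1)^2.\]
Thus for no $k\geq2$ can $2^k$ be increased in Corollary \ref{cor:main}.

For the rest of the section let $\mu=\omega^{\omega^4}$. The ordinals below $\mu$ are closed under multiplication. By Theorem \ref{thm:schipperus}, there is a triangle-free graph $G$ on $\mu$ all of whose independent sets have order type less than $\mu$.

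\begin{proposition}\label{prop:exact}
$R^{top}(\omega^\mu,k)=\omega^{\mu^2}$ for $k=3,4$, and $R^{top}(\omega^\mu,k)=\omega^{\mu^3}$ for $k=6,7,8$.
\end{proposition}

\begin{proof}
The upper bounds are instances of Corollary \ref{cor:main}. For the lower bounds, let $m\in\{1,2\}$ and $0<\delta<\mu$. Write each $\rho<\mu^m\cdot\delta$ in base $\mu$, with digits $\rho_m<\delta$ and $\rho_{m-1},\dots,\rho_0<\mu$. Color $\{\rho,\rho'\}$ blue if $\rho_i$ and $\rho_i'$ are adjacent in $G$ for some $i<m$.

There is no blue $3$-set if $m=1$. Since $6\to(3,3)^2$, there is no blue $6$-set if $m=2$. In a red set, the $i$-th digits form an independent set of $G$ for each $i<m$. The order type of a red set is therefore at most a finite product of ordinals below $\mu$, and so is less than $\mu$. Now apply \eqref{eq:transfer} and take the supremum over $\delta$.
\end{proof}

Finally, we show that the restriction on $\beta$ in Theorem \ref{thm:main}(1) is needed.

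\begin{theorem}\label{thm:counter}
$\omega^{\mu^2\cdot2}\not\to_{cl}(\omega^\mu+1,4)^2$. Consequently, for $\alpha=\omega^4+1$ and $\beta=\mu+1$,
\[\omega^{\omega^\alpha}\to_{top}(\omega^\beta,2)^2\qquad\text{but}\qquad\omega^{\omega^\alpha\cdot\beta}\not\to_{top}(\omega^\beta,4)^2.\]
\end{theorem}

\begin{proof}
Let $\Theta=\omega^{\mu^2\cdot2}$. For $x\in\Theta$ write $\CB(x)=\mu\cdot h(x)+g(x)$, with $g(x)<\mu$ and $h(x)<\mu\cdot2$. Call $x$ \emph{low} if $h(x)<\mu$, and \emph{high} otherwise. Color a pair blue in exactly the following cases:
\begin{itemize}
\item its points are both low or both high, they are separated, and their $g$-values are adjacent in $G$;
\item it consists of a high point $x$ and a low point belonging to $I(x)$.
\end{itemize}
As $G$ is triangle-free, a blue $4$-set would consist of two high points and two low points. The high points would be separated, so no low point could be joined in blue to both. Hence there is no blue $4$-set.

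Suppose that $X$ is a red closed copy of $\omega^\mu+1$, with maximum $z$. Let $Y$ be a nonempty final segment of $X\setminus\{z\}$ that lies in $I(z)$ and consists of points of rank less than $\CB(z)$. If $z$ is low, then all points of $Y$ are low. If $z$ is high, then all points of $Y$ are high, because they are joined to $z$ in red. So $h[Y]$ is contained in $[0,h(z)]$ in the first case and in $[\mu,h(z)]$ in the second. In both cases $\otp(h[Y])<\mu$.

Lemma \ref{lem:separated} gives a set $A\subseteq Y$ of pairwise separated points with $\otp(\CB[A])\ge\mu$. Since $A$ is red, $g[A]$ is independent in $G$. But then
\[\otp(\CB[A])\le\otp(g[A])\cdot\otp(h[A])<\mu,\]
a contradiction.

For the second assertion, note that $\omega^\alpha=\mu\cdot\omega\ge\beta$ and $\omega^\alpha\cdot\beta=\mu^2+\mu\cdot\omega<\mu^2\cdot2$, and that a closed copy of $\omega^\beta$ begins with a closed copy of $\omega^\mu+1$.
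\end{proof}

\section{Questions}\label{sec:questions}

By \cite{DGKST}, the next ordinal after $\omega^\omega$ that could be a topological partition ordinal is $\omega^{\omega^2}$. It is a partition ordinal in the classical sense \cite{Sch}.

\begin{question}
Does $\omega^{\omega^2}\to_{top}(\omega^{\omega^2},3)^2$ hold?
\end{question}

For finite $m\ge5$ and $k\ge2$, Corollary \ref{cor:main}, Theorem \ref{thm:nosal} and \eqref{eq:transfer} give
\[\omega^{\omega^{(m-1)\cdot k}}<R^{top}(\omega^{\omega^m},2^k)\le\omega^{\omega^{m\cdot k}}.\]

\begin{question}
What is the exact value of $R^{top}(\omega^{\omega^m},2^k)$?
\end{question}

Corollary \ref{cor:finite} shows that for each finite $n$ there is a least finite $f(n)$ with $\omega^{f(n)}\to_{cl}(\omega^n,3)^2$, but our proof gives no explicit bound. It is known that $f(2)=6$ \cite{Mer2}, and that $f(n)$ grows at least as fast as a constant multiple of $n^2/\log n$ \cite{DGKST}.

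\begin{question}
Is $f$ bounded by a polynomial?
\end{question}

\end{document}
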